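\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\intv}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\title{Every $n$D Persistence Module is a Layer of an Indecomposable One, and Two Layers Suffice on $\Z^n$ for $n\geq 2$}
\author{Claude}
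\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchet and Escolar, and independently Moore, showed that an $n$D persistence module with finite support is a hyperplane restriction of an indecomposable $(n+1)$D persistence module. We remove the hypothesis on the support: every pointwise finite-dimensional module over $\Z^n$ or $\R^n$ is the restriction of a pointwise finite-dimensional indecomposable to a coordinate hyperplane. Over $\Z^n$ we determine the number of layers required, which is two for $n\geq 2$ and three for $n=1$. If the support is finite and the hyperplane may skip grid points, one layer is enough for $n\geq2$. This answers a question of Buchet and Escolar, who used four. Finally, for each line of non-negative slope in $\R^2$, we determine exactly which barcodes occur as restrictions of indecomposables.
\end{abstract}

\noindent\textbf{Keywords} Representation theory, Multidimensional persistence, Indecomposable modules\\
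\textbf{Mathematics Subject Classification (2020)} 16G20, 55N31

\section{Introduction}

A $1$D persistence module is described by its barcode, while no complete discrete invariant exists for two or more parameters \cite{CZ}. One way to study a $2$D module, used by Lesnick and Wright \cite{LW}, is to compute the barcodes of its restrictions to lines. It is then natural to ask which restrictions an \emph{indecomposable} module can have.

Buchet and Escolar \cite{BE1} proved that any $1$D module with finite support is a line restriction of an indecomposable $2$D module, and extended this to finite sums of finite rectangles in $\Z^n$. Moore \cite{Moore} and Buchet and Escolar \cite{BE2} then independently treated all modules over $\Z^n$ with finite support. The paper \cite{BE2} also counts the \emph{layers} of the indecomposable, that is, its nonzero restrictions to the hyperplanes $\Z^n\times\{z\}$. Its construction for a coordinate hyperplane has five layers. By allowing the hyperplane to skip grid points, it reaches three layers for $n=1$, which is optimal, and four layers for general $n$. The minimum for $n\geq2$ is left open there.

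All of these results assume finite support. This excludes even a single infinite bar, as well as every nonzero finitely presented module over $\R^n$. Our main result has no such hypothesis and uses the smallest possible number of layers. Throughout, the field is arbitrary, and $\rep P$ denotes the category of pointwise finite-dimensional modules over a poset $P$ (see Section~\ref{sec:background}).

\begin{theorem}\label{thm:main}
Let $n\geq1$, let $\T$ be $\Z$ or $\R$, and let $V\in\rep\T^n$. Then there exists an indecomposable $M\in\rep\T^{n+1}$ whose restriction to $\T^n\times\{0\}$ is $V$.

If $\T=\Z$, then $M$ can be chosen with at most two layers when $n\geq2$ and at most three layers when $n=1$, and moreover with finite support when $V$ has finite support. Neither bound on the number of layers can be lowered.
\end{theorem}

The question of \cite{BE2} is posed for finite supports and for hyperplanes that may skip points. In that setting the minimum for $n\geq 2$ is one, so the additional parameter is not needed at all.

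\begin{theorem}\label{thm:onelayer}
Let $n\geq2$ and let $V\in\rep\Z^n$ have finite support. Then there exist an indecomposable $B\in\rep\Z^n$ with finite support and an order embedding $L:\Z^n\to\Z^n$ such that $B\circ L\cong V$.
\end{theorem}

We also return to the lines of Lesnick and Wright. Theorem~\ref{thm:main} shows that every barcode occurs on a horizontal or vertical line of $\R^2$. On the other lines there is exactly one obstruction, which cannot be seen with finite supports.

\begin{theorem}\label{thm:lines}
Let $\Gamma\subset\R^2$ be a line of finite positive slope and let $V\in\rep\Gamma$. Then $V$ is the restriction of an indecomposable $M\in\rep\R^2$ if and only if its barcode either does not contain the bar $\Gamma$, or consists of that single bar.
\end{theorem}

The earlier proofs cover $V$ by finitely many rectangles, move these beyond the support of $V$, and show that the endomorphism ring of the result is the field. In our setting there may be no room outside the support, and with two layers non-scalar endomorphisms can be unavoidable (Section~\ref{sec:discussion}). We therefore control only idempotents. For this it is enough to hold on to \emph{one vector in each indecomposable summand} of $V$. We connect each such vector, by a thin tail, to a single interval module. The tails may cross one another and the support of $V$ freely.

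Joining indecomposables through one-dimensional spaces is an idea that appears in the concatenation of \cite{BE1}, and in the tacking construction with which Bauer and Scoccola \cite{BS} prove that indecomposables are dense among finitely presented modules. Theorem~\ref{thm:onelayer} is close in spirit to the latter result. For $n=1$ we also use the nested intervals of \cite{BE1} and the Jordan block modules of \cite{BE0}.

Section~\ref{sec:background} fixes notation and Section~\ref{sec:tools} contains the tools. The construction over $\Z^n$ for $n\geq2$ is in Section~\ref{sec:main}. Section~\ref{sec:minimal} treats $n=1$, the lower bounds, and Theorem~\ref{thm:onelayer}. Section~\ref{sec:real} treats real parameters and Theorem~\ref{thm:lines}.

\section{Background}\label{sec:background}

\subsection{Persistence modules and intervals}

Fix a field $K$. A \emph{module} over a poset $P$ is a functor from $P$ to the category of finite-dimensional $K$-vector spaces. Its \emph{support} is the set of points where it is nonzero. For $v\in V(x)$ and $x\leq y$ we write $v|_y$ for the image of $v$ in $V(y)$, and we say that $v$ \emph{dies} at $y$ if $v|_y=0$. A nonzero module is \emph{indecomposable} if its only idempotent endomorphisms are $0$ and $1$. A family of modules is \emph{point-finite} if each point lies in only finitely many of their supports. The direct sum of such a family is again in $\rep P$.

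We write $\up x=\{y\mid y\geq x\}$, $\down x=\{y\mid y\leq x\}$ and $[x,y]=\up x\cap\down y$. An \emph{interval} is a nonempty, convex and connected subset $I\subseteq P$. The \emph{interval module} $\intv_I$ is $K$ on $I$ and $0$ elsewhere, with identity maps inside $I$. We denote its generator at $x\in I$ by $1_x$. It has endomorphism ring $K$, so it is indecomposable. If an interval $I'\subseteq I$ is closed downward in $I$, then $\intv_{I'}$ is a quotient of $\intv_I$. For $0\neq v\in V(p)$, the set
\[
 S(v)=\{x\geq p\mid v|_x\neq0\}
\]
is an interval, closed downward in $\up p$, and the submodule generated by $v$ is isomorphic to $\intv_{S(v)}$.

We rely on the following theorem of Botnan and Crawley-Boevey.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{BCB}}]\label{thm:bcb}
Every module in $\rep P$ is a direct sum of indecomposable modules with local endomorphism rings. If $P$ is totally ordered, the summands are interval modules.
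\end{theorem}

The summands form a point-finite family. Hence there are at most countably many of them over $\Z^n$, and at most continuum many over $\R^n$. When $P$ is totally ordered, their supports are called \emph{bars} and form the \emph{barcode}.

\subsection{Layers}

Let $\T$ be $\Z$ or $\R$, and give $\T^d$ the product order. We write $\e_1,\dots,\e_d$ for the standard basis, $\sigma(x)=x_1+\dots+x_d$, and $\|x\|=\max_i|x_i|$.

The \emph{layer} of $M\in\rep\T^{n+1}$ at height $z$ is the module $M(-,z)\in\rep\T^n$. For $\T=\Z$, giving $M$ amounts to giving its layers and a morphism from each layer to the next. The \emph{number of layers} of $M$ counts the nonzero ones, and these are consecutive if $M$ is indecomposable. In \cite{BE1,BE2}, a \emph{hyperplane restriction} of $M$ is a module $M\circ L$, where $L:\Z^n\to\Z^{n+1}$ is any injective order-preserving map. Every layer is thus a hyperplane restriction.

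\section{Tools}\label{sec:tools}

\subsection{Idempotents and extensions}

The first two lemmas are standard consequences of the definitions and of Theorem~\ref{thm:bcb}. We include the proofs.

\begin{lemma}\label{lem:idem}
Let $Y=\bigoplus_jY_j\in\rep P$ with all $Y_j$ indecomposable, and let $\eps$ be a nonzero idempotent of $Y$. Then some component $\eps_{jk}:Y_k\to Y_j$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $\iota_j,\pi_j$ be the inclusions and projections of the sum. The image of $\eps$ has a summand $Z$ with local endomorphism ring. So there are $\iota:Z\to Y$ and $\pi:Y\to Z$ with $\pi\eps\iota=1_Z$. Choose $x$ with $Z(x)\neq0$, and let $F$ be the finite set of indices $j$ with $Y_j(x)\neq0$. The endomorphism
\[
 1_Z-\sum_{j,k\in F}(\pi\iota_j)\,\eps_{jk}\,(\pi_k\iota)
\]
vanishes at $x$, so it is not invertible. As $\End(Z)$ is local, one term of the sum is invertible. For that term, $\pi_k\iota$ is a split monomorphism and $\pi\iota_j$ is a split epimorphism. Both are isomorphisms because $Y_k$ and $Y_j$ are indecomposable, and hence so is $\eps_{jk}$.
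\end{proof}

\begin{lemma}\label{lem:ext}
Let $0\to H\to Y\xrightarrow{\pi}N\to0$ be a non-split exact sequence with $H$ and $N$ indecomposable and $\Hom(H,N)=0$. Then $Y$ is indecomposable.
\end{lemma}
\begin{proof}
An idempotent $\eps$ of $Y$ maps $H$ into $H$. After replacing $\eps$ by $1-\eps$ if necessary, it vanishes on $H$, so $\eps=\tau\pi$ with $\tau:N\to Y$. From $\eps^2=\eps$ we get $\tau\pi\tau=\tau$, so $\pi\tau$ is an idempotent of $N$. It is not $1$, since the sequence does not split. Thus $\pi\tau=0$, and $\tau=0$.
\end{proof}

The next construction will attach a tail to a module in which no vector dies.

\begin{lemma}[Fork]\label{lem:fork}
Let $U',U''\subseteq\T^d$ be upward closed sets with $U'\cap U''=\up u$, where $u$ is minimal in neither of them. Let $W$ be a bounded interval in which $u$ is minimal. Let $\Phi(U',U'';W)$ be the quotient of $\intv_{U'}\oplus\intv_{U''}\oplus\intv_W$ by the submodule generated by $(1_u,-1_u,-1_u)$. Then $\Phi(U',U'';W)$ is indecomposable, and there is an exact sequence
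\begin{equation}\label{eq:fork}
 0\to\intv_W\to\Phi(U',U'';W)\to\intv_{U'\cup U''}\to0 .
\end{equation}
\end{lemma}
\begin{proof}
The sequence is the pushout of
$0\to\intv_{\up u}\to\intv_{U'}\oplus\intv_{U''}\to\intv_{U'\cup U''}\to0$
along the morphism $\intv_{\up u}\to\intv_W$ that sends $1_u$ to $1_u$. A retraction onto $\intv_W$ would give morphisms $\phi':\intv_{U'}\to\intv_W$ and $\phi'':\intv_{U''}\to\intv_W$ with $\phi'(1_u)-\phi''(1_u)=1_u$. But in both $\intv_{U'}$ and $\intv_{U''}$, the vector $1_u$ comes from a point strictly below $u$, where $\intv_W$ is zero. Hence $\phi'(1_u)=\phi''(1_u)=0$, and \eqref{eq:fork} does not split.

Every vector of $\intv_W$ dies somewhere, while no nonzero vector of $\intv_{U'\cup U''}$ does. So $\Hom(\intv_W,\intv_{U'\cup U''})=0$, and Lemma~\ref{lem:ext} applies.
\end{proof}

If $q\neq u$ is maximal in $W$ and $W\setminus\{q\}$ is an interval, then the quotient of $\Phi(U',U'';W)$ by the vector $1_q$ of $\intv_W$ is $\Phi(U',U'';W\setminus\{q\})$. In particular, this quotient is indecomposable as well.

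\subsection{Anchoring}

Fix an interval $D\subseteq P$, which we call the \emph{hub}.

\begin{definition}[Anchor]
Let $X\in\rep P$ and let $q$ be a maximal element of $D$. A nonzero vector $s\in X(q)$ is an \emph{anchor} of $X$ at $q$ if the following hold.
\begin{enumerate}
\item[(A1)] The vector $s$ dies at every point strictly above $q$, the quotient $Y=X/Ks$ is indecomposable, and $\Hom(\intv_D,Y)=0$.
\item[(A2)] There are $a\leq q$ and $x\in X(a)$ with $x|_q=s$, such that either $a\notin D$, or $x$ dies at some non-maximal element $r\geq a$ of $D$.
\end{enumerate}
\end{definition}

The following lemma is the central tool. It makes no assumption on the morphisms between the modules $X_j$, which is why their supports may overlap.

\begin{lemma}[Anchoring]\label{lem:anchor}
Let $(X_j)$ be a point-finite family in $\rep P$, with anchors $s_j$ at pairwise distinct points $q_j$. Then
\[
 B=\Big(\intv_D\oplus\bigoplus_jX_j\Big)\Big/\bigoplus_jK(s_j-1_{q_j})
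\]
is indecomposable.
\end{lemma}
\begin{proof}
Put $Y_j=X_j/Ks_j$ and $Y=\bigoplus_jY_j$. We have an exact sequence
\[
 0\to\intv_D\to B\xrightarrow{\pi}Y\to0
\]
with $\Hom(\intv_D,Y)=0$. Let $\eps$ be an idempotent of $B$. As in Lemma~\ref{lem:ext}, we may assume that $\eps=\tau\pi$ with $\tau:Y\to B$ and $\tau\pi\tau=\tau$. Suppose that $\eps\neq0$. Then $\pi\tau$ is a nonzero idempotent of $Y$, so by Lemma~\ref{lem:idem} one of its components $\theta:Y_k\to Y_j$ is an isomorphism.

Let $a$, $x$, and $r$ (if $a\in D$) be given by (A2) for $X_j$. Neither $a$ nor $r$ is a maximal element of $D$, so at these points $B$ coincides with $\intv_D\oplus\bigoplus_iX_i$. Let $\bar x\in Y_j(a)$ be the class of $x$, and write
\[
 b=\tau(\theta^{-1}(\bar x))=(h,(b_i)_i)\in\intv_D(a)\oplus\bigoplus_iX_i(a).
\]
By the definition of $\theta$ we have $b_j=x$. Moreover, $b$ dies wherever $\bar x$ does.

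We claim that $h=0$. This is clear if $a\notin D$. Otherwise $b$ dies at $r$, so $h|_r=0$, and $\intv_D(a\leq r)$ is the identity.

Finally, $\bar x$ dies at $q_j$, and hence so does $b$. Since the points $q_i$ are distinct, this means that $(0,(b_i|_{q_j})_i)=c\,(s_j-1_{q_j})$ for some $c\in K$. The $X_j$-component gives $c=1$, and the $\intv_D$-component gives $c=0$. This contradiction shows that $\eps=0$.
\end{proof}

Note that $B$ agrees with $\bigoplus_jX_j$ outside $D$. Also, any morphisms $X_j\to N$ that send $s_j$ to $0$ induce a morphism $B\to N$ that vanishes on $\intv_D$.

Unless stated otherwise, the hub in $\T^d$ is
\[
 D=\{x\mid\sigma(x)\leq0\},
\]
whose maximal elements are the points with $\sigma(x)=0$. For this hub, $\Hom(\intv_D,Y)=0$ whenever some coordinate is bounded below on $\supp Y$. Indeed, every vector of $\intv_D$ then comes from a point outside $\supp Y$.

\subsection{Capping}

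For $V\in\rep\T^n$, let $V^\circ$ be the module $(x,z)\mapsto V(x)$, which is constant in the last coordinate. Given $B\in\rep(\T^n\times\T_{<0})$ and a morphism $\xi:B\to V^\circ$, we define $M\in\rep\T^{n+1}$ by
\[
 M(x,z)=\begin{cases}B(x,z)&z<0,\\ V(x)&z=0,\\ 0&z>0.\end{cases}
\]
For $z<0$, the map $M(x,z)\to M(y,0)$ is $V(x\leq y)\circ\xi_{(x,z)}$. We call $M$ the \emph{capping} of $B$ by $V$. The constructions of \cite{BE2,Moore} end with a step of this kind in which $\xi$ is surjective. Much less is needed.

\begin{lemma}[Capping]\label{lem:cap}
Let $V=\bigoplus_jV_j$ with all $V_j$ indecomposable. Suppose that $B$ is indecomposable and that, for each $j$, the image of $\xi$ contains a nonzero vector $v_j$ of $V_j$. Then $M$ is indecomposable.
\end{lemma}
\begin{proof}
Let $\eps$ be an idempotent of $M$. We may assume that it vanishes on $B$. Its restriction $\eps'$ to $V$ then sends every $v_k$ to $0$. So $\eps'_{jk}(v_k)=0$ for all $j$ and $k$, and no component of $\eps'$ is an isomorphism. By Lemma~\ref{lem:idem}, $\eps'=0$.
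\end{proof}

\section{Main Construction}\label{sec:main}

In this section $n\geq2$. We first describe the sets that connect a point of $\Z^n$ to the hub.

\begin{definition}[Tail]\label{def:tail}
Let $u\in\Z^n$, let $k\neq l$ be two directions, and let $\lambda\geq1$ be an integer with $\sigma(u)+\lambda\geq0$. Put
\[
 w=u+\lambda\e_k,\qquad t=w-(\sigma(w)+3)\e_l,\qquad q=t+3\e_k .
\]
The \emph{tail} with these data is $W=[u,w]\cup[t,w]\cup[t,q]$. We call $[u,w]$ its \emph{first leg}, and we put $a=t+\e_k$ and $r=a+\e_l$.
\end{definition}
\[
\begin{tikzpicture}[scale=0.5]
 \fill[black!15] (-2,2) -- (6,-6) -- (-2,-6) -- cycle;
 \draw[dashed] (-2,2) -- (6,-6);
 \draw[very thick] (0,1) -- (2,1) -- (2,-5) -- (5,-5);
 \foreach \x/\y in {0/1,2/1,2/-5,3/-5,5/-5} {\fill (\x,\y) circle (4pt);}
 \draw (3,-4) circle (4pt);
 \node[above] at (0,1) {$u$}; \node[above] at (2,1) {$w$};
 \node[left] at (2,-5) {$t$}; \node[below] at (3,-5) {$a$};
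 \node[right] at (5,-5) {$q$}; \node[left] at (3,-4) {$r$};
 \node at (-0.5,-3) {$D$};
 \draw[->] (6,-1) -- (7.5,-1) node[right] {$\e_k$};
 \draw[->] (6,-1) -- (6,0.5) node[above] {$\e_l$};
\end{tikzpicture}
\]
Along the path from $u$ to $q$, the $k$th coordinate never decreases and the $l$th never increases. Two comparable points of $W$ therefore lie on a common segment. It follows that $W$, $W\setminus\{q\}$ and $W\setminus\{u,q\}$ are intervals, and that $u$ is minimal and $q$ is maximal in $W$. We have $\sigma(q)=0$, $\sigma(r)=-1$ and $r\notin W$. Consequently:
\begin{equation}\label{eq:A2}
 \text{if $\intv_W$ is a submodule of $X$, then $s=1_q$ satisfies (A2), with $x=1_a$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\T=\Z$ and $n\geq2$: existence]
We may assume $V\neq0$. Write $V=\bigoplus_jV_j$ with $V_j$ indecomposable and the indices $j$ positive integers. There are three steps: marking, attaching tails, and assembling.

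\paragraph{Marking} For each $j$ we choose a point $p=p_j$, a nonzero vector $v\in V_j(p)$ and a direction $k$ such that
\begin{equation}\label{eq:far}
 \|p\|=\max_{i\neq k}|p_i| ,
\end{equation}
where $p_i$ here denotes the $i$th coordinate of $p$. There are two cases.

\emph{Case 1: some structure map of $V_j$ is not injective.} We require in addition that $v$ dies at $p+\e_k$. Factoring the structure map into unit steps gives $p$, $v$ and $k$ with this property, and the $k$th coordinate is constant on $S(v)$. If $S(v)$ is infinite, it contains a point whose norm exceeds the absolute value of its $k$th coordinate. We replace $p$ by that point and $v$ by its image. If $S(v)$ is finite, we move $p$ and $v$ to a maximal element of $S(v)$. Then $v$ dies in every direction, and since $n\geq2$ we can choose $k$ anew to satisfy \eqref{eq:far}. In either situation we pick any $l\neq k$ and put $u=p+\e_k$.

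\emph{Case 2: all structure maps of $V_j$ are injective.} The support of $V_j$ is upward closed, so it contains a point $p$ whose second coordinate equals $\|p\|$. We take any nonzero $v\in V_j(p)$, and put $k=1$, $l=2$ and $u=p+\e_1+\e_2$.

\paragraph{Attaching tails} Going through the indices in increasing order, let $W_j$ be a tail with the data $u,k,l$ chosen for $j$. We take $\lambda$ so large that the $k$th coordinate of $w$ is at least $j$ and the endpoint $q_j$ differs from all earlier endpoints.

In Case 1, the set $S(v)\cup W_j$ is an interval. It is connected because $p\leq u$. For convexity, note that the $k$th coordinate is strictly larger on $W_j$ than on $S(v)$, so no point of $W_j$ lies below a point of $S(v)$. A point of $W_j$ that lies above a point of $S(v)$ lies above $p$, hence on the first leg, and $[p,w]=\{p\}\cup[u,w]$ is contained in the union. The same argument applies to $S(v)\cup W_j\setminus\{q_j\}$. We put
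\[
 X_j=\intv_{S(v)\cup W_j},\qquad \xi_j:X_j\twoheadrightarrow\intv_{S(v)}\hookrightarrow V_j .
\]

In Case 2, let $U'=\up(p+\e_1)$ and $U''=\up(p+\e_2)$, so that $U'\cap U''=\up u$. The vector $v$ gives an embedding of $\intv_{U'\cup U''}$ into $V_j$. We put
\[
 X_j=\Phi(U',U'';W_j),\qquad \xi_j:X_j\twoheadrightarrow\intv_{U'\cup U''}\hookrightarrow V_j .
\]

In both cases $\xi_j\neq0$, and its kernel is $\intv_{W_j}$. Let $s_j$ be the generator of this kernel at $q_j$. The quotient $X_j/Ks_j$ is an interval module or a fork, so it is indecomposable, and its support is bounded below. Together with \eqref{eq:A2}, this shows that $s_j$ is an anchor.

\paragraph{Assembling} We check that the family $(X_j)$ is point-finite. We have $\supp X_j\subseteq\supp V_j\cup W_j$, and the family $(V_j)$ is point-finite. Since the marked point $p_j$ lies in $\supp V_j$, only finitely many $j$ have $\|p_j\|$ below any given bound. By the choice of $p_j$ and $k$, every point on the first leg of $W_j$ has norm at least $\|p_j\|$. Every other point of $W_j$ has norm at least $j$. So each point of $\Z^n$ lies in finitely many tails.

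Lemma~\ref{lem:anchor} now gives an indecomposable $B\in\rep\Z^n$, and the $\xi_j$ induce a morphism $\xi:B\to V$ whose image contains a nonzero vector of every $V_j$. Place $B$ at height $-1$. By Lemma~\ref{lem:cap}, the two-layer module $B\xrightarrow{\xi}V$ is indecomposable.

\paragraph{Finite supports} If $V$ has finite support, then there are finitely many $V_j$, all in Case 1, and each $X_j$ has finite support. Choose $c\in\Z^n$ strictly below all these supports, and use the finite hub $D\cap\up c$ in place of $D$. Its maximal elements are again its points with $\sigma=0$, and (A2) is unchanged. The module $\intv_{D\cap\up c}$ is generated at $c$, where every $X_j$ vanishes, so (A1) still holds. The resulting $B$ has finite support.
\end{proof}

\section{One parameter, and minimality}\label{sec:minimal}

\subsection{Three layers over $\Z$}

On a line there is no direction in which tails can escape, and the number of bars ending at $p$ may grow arbitrarily fast as $p\to-\infty$. We therefore need pieces of bounded length that accommodate any multiplicity. The Jordan block modules of \cite{BE0} have this property, and we link them in a chain.

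For intervals $[b,d]$ and $[b',d']$ of $\Z$, where $d$ and $d'$ may be $\infty$, the space $\Hom(\intv_{[b,d]},\intv_{[b',d']})$ is nonzero exactly when $b'\leq b\leq d'\leq d$. It is then spanned by the \emph{canonical} morphism, which is the identity on the intersection. In particular, if the intervals are \emph{strictly nested}, meaning $b<b'$ and $d'<d$, then there is no nonzero morphism in either direction.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\T=\Z$ and $n=1$: existence]
Write $0\neq V=\bigoplus_j\intv_{I_j}$. If $I_j$ is bounded above, let $p_j=\max I_j$ and let $v_j$ be the generator at $p_j$. For the remaining indices, choose distinct integers $p_j\geq0$ with $p_j-1\in I_j$, and let $v_j$ be the generator at $p_j-1$. Let $R$ be the set of these latter integers, and let $\Omega$ be the smallest interval of $\Z$ containing all $p_j$. For $p\in\Omega$, let $m_p$ be one more than the number of bars with maximum $p$.

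\paragraph{The two lower layers} Let $B_{-2}$ and $B_{-1}$ be the direct sums of the interval modules listed below.
\[
\begin{array}{l|l|c|l}
 \text{in }B_{-2}&\text{in }B_{-1}&\text{multiplicity}&\text{range}\\ \hline
 \alpha_p=[p+3,p+5]&E_p=[p,p+3]&m_p&p\in\Omega\\
 \beta_p=[p+2,p+6]&F_p=[p-2,p+5]&m_p&p\in\Omega\\
 \gamma_p=[p+1,p+8]& &1&p,p+1\in\Omega\\
 \delta_p=[p,\infty)&G_p=[p-1,\infty)&1&p\in R
\end{array}
\]
Both sums are point-finite, because $R$ is bounded below. Within each layer the listed intervals are distinct. We define $f:B_{-2}\to B_{-1}$ by the following blocks, each of which is the indicated matrix times the canonical morphism:
\begin{gather*}
 \alpha_p\xrightarrow{1}E_p,\qquad \alpha_p\xrightarrow{1}F_p,\qquad
 \beta_p\xrightarrow{1}E_p,\qquad \beta_p\xrightarrow{N_p}F_p,\\
 \gamma_p\xrightarrow{\eta}E_p,\qquad \gamma_p\xrightarrow{\eta}F_{p+1},\qquad
 \delta_p\xrightarrow{\eta}E_p,\qquad \delta_p\xrightarrow{1}G_p .
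\end{gather*}
Here $N_p$ is the nilpotent Jordan block of size $m_p$, and $\eta$ is the first standard basis column of the appropriate size. All eight canonical morphisms exist by the criterion above, and all other blocks are zero.

These arrows form a connected graph on the listed intervals. In this graph, \emph{any two intervals with a common neighbour are strictly nested}. Indeed, $E_p$ is strictly nested in each of $F_p$, $F_{p+1}$ and $G_p$, and the chains
\[
 \alpha_p\subset\beta_p\subset\gamma_p\subset\delta_p
 \qquad\text{and}\qquad
 \alpha_{p+1}\subset\beta_{p+1}\subset\gamma_p
\]
are strictly nested.

\paragraph{Indecomposability} Let $B$ be the two-layer module given by $f$, and let $\eps$ be an idempotent of $B$. For each listed interval $C$, the diagonal block of $\eps$ at $C$ is a square matrix $\eps_C$ over $K$. A composite $\intv_C\to\intv_{C'}\to\intv_C$ with $C'\neq C$ is zero, so $\eps_C$ is idempotent.

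Consider an arrow $C\to C'$ with matrix $A$, and compare the $(C',C)$ blocks of $\eps f=f\eps$. Every other neighbour of $C$ is strictly nested with $C'$, and every other neighbour of $C'$ is strictly nested with $C$. Only one term therefore remains on each side, and $\eps_{C'}A=A\eps_C$.

It follows that $\eps_{\alpha_p}=\eps_{\beta_p}=\eps_{E_p}=\eps_{F_p}$, and that this matrix commutes with $N_p$. It lies in the local ring $K[N_p]$, so it is $0$ or $1$. The remaining matrices $\eps_C$ have size one, and the remaining arrows carry nonzero matrices. By connectedness, the $\eps_C$ are all $0$ or all $1$, and we may assume the former. Then no component of $\eps$ between two interval summands of a layer is an isomorphism. Lemma~\ref{lem:idem}, applied to each layer, gives $\eps=0$.

\paragraph{Capping} For each bar $I_j$ that is bounded above, send the generator of one copy of $\intv_{E_{p_j}}$ to $v_j$, using different copies for different $j$. This defines a morphism because $v_j$ dies at $p_j+1$. For each other bar, send the generator of $\intv_{G_{p_j}}$ to $v_j$. Send all remaining summands to $0$. By Lemma~\ref{lem:cap}, the module $B_{-2}\to B_{-1}\to V$ is indecomposable. If $V$ has finite support, then $R$ is empty and $\Omega$ is finite, so this module has finite support.
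\end{proof}

\subsection{Lower bounds}

A module with one layer is decomposable whenever that layer is. So two layers are necessary for every $n$. The lower bound for $n=1$ is due to Buchet and Escolar \cite{BE2}. We give a short proof that allows infinite supports.

\begin{proposition}
The module $V=\intv_{\{0\}}\oplus\intv_{\{2\}}\in\rep\Z$ is not a layer of an indecomposable with at most two layers.
\end{proposition}
\begin{proof}
Such a module has the form $B\to V$ or $V\to B$. In the first case, decompose $B$ into intervals. Let $B'$ be the sum of those with minimum $0$, and let $B''$ be the sum of the others. A nonzero morphism $\intv_I\to\intv_{\{t\}}$ exists only if $t=\min I$. So the module is the direct sum of $B'\to\intv_{\{0\}}$ and $B''\to\intv_{\{2\}}$. The second case is the same, with maxima in place of minima.
\end{proof}

This completes the proof of Theorem~\ref{thm:main} for $\T=\Z$.

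\subsection{Hyperplanes that skip points}

If grid points may be skipped, the tails can run between the points that carry $V$.

\begin{proof}[Proof of Theorem~\ref{thm:onelayer}]
After a translation, we may assume that $\supp V\subseteq\{1,\dots,m\}^n$. Write $V=\bigoplus_jV_j$, a finite sum of indecomposables. Define $\widetilde V_j(x)=V_j(\lceil x/2\rceil)$, rounding each coordinate, and put $\widetilde V=\bigoplus_j\widetilde V_j$. An endomorphism of $\widetilde V_j$ is determined by its values on $(2\Z)^n$, where $\widetilde V_j$ is a copy of $V_j$. So $\widetilde V_j$ is indecomposable.

Let $p$ be minimal in $\supp V_j$. Then $u=2p-(1,\dots,1)$ is minimal in $\supp\widetilde V_j$, so there is an epimorphism $\widetilde V_j\to\intv_{\{u\}}$. Let $W=W_j$ be a tail starting at $u$ with $k=1$ and $l=2$. We choose $\lambda$ so large that the first coordinate of $w$ exceeds $2m$ and the endpoints $q_j$ are distinct. Then $W$ meets $\supp\widetilde V$ only in its first leg, on which the second coordinate is odd.

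Let $X_j$ be the pullback of $\widetilde V_j\to\intv_{\{u\}}\leftarrow\intv_W$. The kernel of $X_j\to\widetilde V_j$ is $\intv_{W\setminus\{u\}}$. Its generator $s_j$ at $q_j$ satisfies (A2), with $x=1_a$ as in \eqref{eq:A2}. The quotient $Y_j=X_j/Ks_j$ is the corresponding pullback for $W\setminus\{q_j\}$, and it fits in an exact sequence
\[
 0\to\intv_{W\setminus\{u,q_j\}}\to Y_j\to\widetilde V_j\to0 .
\]
A section would give a morphism $\widetilde V_j\to\intv_{W\setminus\{q_j\}}$ that is nonzero at $u$, and hence at $w$. This is impossible because $\widetilde V_j(w)=0$. Next, at a point $y\in W\cap\supp\widetilde V_j$, the map $\widetilde V_j(y\leq y+\e_2)$ is the identity, while $y+\e_2\notin W$. Thus $\Hom(\intv_{W\setminus\{u,q_j\}},\widetilde V_j)=0$, and $Y_j$ is indecomposable by Lemma~\ref{lem:ext}.

Using a finite hub as at the end of Section~\ref{sec:main}, Lemma~\ref{lem:anchor} gives an indecomposable $B$ with finite support and a morphism $B\to\widetilde V$. For $x\in\{1,\dots,m\}^n$, the point $2x$ lies neither in the hub nor in a tail, so this morphism is an isomorphism at $2x$.

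Choose $G\geq2m$ such that $\|y\|\leq G$ on $\supp B$. Choose a strictly increasing $\ell:\Z\to\Z$ with $\ell(i)=2i$ for $1\leq i\leq m$ and $|\ell(i)|>G$ otherwise. Let $L$ apply $\ell$ to each coordinate. Then $B\circ L\cong\widetilde V\circ L\cong V$.
\end{proof}

\section{Real parameters}\label{sec:real}

Over $\R^n$ there may be continuum many summands. We give each of them its own height, so that straight tails suffice. Given distinct numbers $\theta_j\in[0,1)$, one for each summand, we always take the height $z_j$ in $\theta_j+\Z$. The heights are then distinct, and each can be chosen as negative as we wish.

\subsection{Coordinate hyperplanes}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\T=\R$]
Since $\R_{<0}$ and $\R$ are isomorphic posets, Lemma~\ref{lem:cap} reduces the problem to finding an indecomposable $B\in\rep\R^{n+1}$ and a morphism $B\to V^\circ$ whose image contains a nonzero vector of every indecomposable summand $V_j$.

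For each $j$ we choose below a point $p\in\R^n$, a direction $k\leq n$ and a height $z=z_j$. In terms of these we put
\[
 \lambda=-z-\sigma(p),\qquad q_j=(p+\lambda\e_k,z),\qquad a=q_j-2\e_k,\qquad r=a+\e_{n+1}.
\]
Then $\sigma(q_j)=0$ and $\sigma(r)=-1$.

\emph{Case 1: some structure map of $V_j$ is not injective.} Factoring that map into maps along coordinate directions, we find a nonzero $v\in V_j(p)$ that dies at $p+t\e_k$ for some $k$ and some $t>0$. Choose $z$ with $\lambda\geq t+2$, and let
\[
 I=\big(S(v)\times[z,\infty)\big)\cup[(p,z),q_j],\qquad X_j=\intv_I .
\]
The point $q_j$ is maximal in $I$. Both $I$ and $I\setminus\{q_j\}$ are closed downward in $\up(p,z)$, so both are intervals. Moreover $a\in I$ and $r\notin I$. Hence $s_j=1_{q_j}$ is an anchor. It is sent to $0$ by the nonzero morphism $X_j\twoheadrightarrow\intv_{S(v)\times[z,\infty)}\hookrightarrow V_j^\circ$.

\emph{Case 2: all structure maps of $V_j$ are injective.} Take any nonzero $v\in V_j(p)$, let $k=1$, and choose $z$ with $\lambda\geq3$. Let
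\[
 U'=\up(p,z),\qquad U''=\up(p+\e_1,z-1),\qquad W=[(p+\e_1,z),q_j],
\]
and $X_j=\Phi(U',U'';W)$. We have $a\in W$ and $r\notin W$, so by Lemma~\ref{lem:fork} the generator $s_j$ of $\intv_W$ at $q_j$ is an anchor. It is sent to $0$ by the nonzero morphism $X_j\twoheadrightarrow\intv_{U'\cup U''}\hookrightarrow V_j^\circ$ given by $v$.

In both cases,
\[
 \supp X_j\subseteq(\supp V_j\times\R)\cup(\R^n\times\{z_j\}).
\]
As the $z_j$ are distinct, the family $(X_j)$ is point-finite and the $q_j$ are distinct. Lemma~\ref{lem:anchor} provides $B$ and the required morphism.
\end{proof}

\begin{remark}
There is no analogue over $\R$ of the bound on the number of layers. The module $\bigoplus_{t\in\R}\intv_{\{t\}}$ is not a layer of any indecomposable $M$ over $\R\times Q$ with $Q$ a countable chain. Indeed, each layer has only countably many bars with more than one point, since each such bar contains a rational number. Choose $t$ that is not an endpoint of any of them. Then for every $z\in Q$,
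\[
 M(t,z)=\bigcap_{t'>t}\ker M\big((t,z)\leq(t',z)\big)\ \oplus\ \sum_{t'<t}\operatorname{im}M\big((t',z)\leq(t,z)\big).
\]
Both parts are preserved by the vertical maps, so the first parts form a nonzero proper summand of $M$.
\end{remark}

\subsection{Lines of positive slope}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
After rescaling and translating a coordinate, $\Gamma$ is the diagonal, which we identify with $\R$.

\paragraph{The obstruction} Suppose that $\intv_\Gamma$ is a summand of $M|_\Gamma$. Every point $y\in\R^2$ lies between two points $y'\leq y\leq y''$ of $\Gamma$. The composites
\[
 K=\intv_\Gamma(y')\to M(y')\to M(y)\qquad\text{and}\qquad M(y)\to M(y'')\to\intv_\Gamma(y'')=K
\]
do not depend on $y'$ and $y''$. They define morphisms $\intv_{\R^2}\to M\to\intv_{\R^2}$ whose composite is the identity. If $M$ is indecomposable, then $M\cong\intv_{\R^2}$ and $M|_\Gamma\cong\intv_\Gamma$. Conversely, $\intv_\Gamma$ is the restriction of $\intv_{\R^2}$.

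\paragraph{The construction} Let $V=\bigoplus_j\intv_{J_j}$ with all $J_j\neq\R$. We use the hub
\[
 D=\{(x,z)\mid x\geq1,\ x+z\leq0\},
\]
which is disjoint from $\Gamma$. It still satisfies $\Hom(\intv_D,Y)=0$ whenever the second coordinate is bounded below on $\supp Y$. For each bar $J=J_j$ we choose a height $z=z_j\leq-3$, put $q=(-z,z)$, and construct a module $X_j$ with an anchor at $q$ and with $X_j|_\Gamma\cong\intv_J$.

\emph{(i) $J$ is bounded.} Choose $z<\inf J$ with $-z-2>\sup J$. Let $X_j=\intv_I$, where
\[
 I=\big(J\times[z,\infty)\big)\cup\bigcup_{b\in J}[(b,z),q].
\]
The point $q$ is maximal in $I$. The sets $I$ and $I\setminus\{q\}$ are connected, and they are closed downward in the upward closed set generated by $J\times\{z\}$, so they are intervals. We have $I\cap\Gamma=J$. The vector $1_q$ is an anchor, with $a=q-2\e_1$ and $r=a+\e_2$.

\emph{(ii) $J$ is bounded below but not above.} Choose a non-minimal $b\in J$, and $z<\inf J$ with $-z-2\geq b$. Let
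\[
 X_j=\Phi\big(J\times[z,\infty),\ \up(b,z-1);\ [(b,z),q]\big).
\]
The segment $[(b,z),q]$ misses $\Gamma$, so \eqref{eq:fork} gives $X_j|_\Gamma\cong\intv_J$. The generator of the segment at $q$ is an anchor, with $a$ and $r$ as in (i).

\emph{(iii) $J$ is bounded above but not below.} Choose $z\in J$ with $-z>\sup J$, and put $w=q+(2,-1)$. Let $X_j=\intv_I$, where
\[
 I=(J\times J)\cup\down q\cup\down w .
\]
The point $q$ is maximal in $I$, the sets $I$ and $I\setminus\{q\}$ are closed downward in $\R^2$, and $I\cap\Gamma=J$. Condition (A2) holds for $1_q$ with $a=(0,z)\notin D$. For (A1), let $\phi:\intv_D\to\intv_{I\setminus\{q\}}$ be a morphism and let $y\in D$. Choose $y'=(1,z')\in D$ with $z'$ so negative that $y'\leq y$ and $y'\leq w$. The vector $1_{y'}$ dies at $w$ in $\intv_D$, but not in $\intv_{I\setminus\{q\}}$. Hence $\phi$ vanishes at $y'$, and therefore at $y$.

In all three cases, $\supp X_j\subseteq(J_j\times\R)\cup(\R\times J_j)\cup(\R\times\{z_j\})$. The family $(X_j)$ is thus point-finite, and its anchors lie at distinct points. Lemma~\ref{lem:anchor} gives an indecomposable that agrees with $\bigoplus_jX_j$ outside $D$, so its restriction to $\Gamma$ is $V$.
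\end{proof}

\begin{remark}\label{rem:tilted}
For any $n$, there is no obstruction on tilted hyperplanes when $\supp V\subseteq\up c$ for some $c\in\R^n$, as is the case for finitely presented modules. Let $g:\R^n\to\R$ be any order-preserving function. The proof of Theorem~\ref{thm:main} works unchanged with the hub $\{y\mid\sigma(y)\leq0\}\cap(\up c\times\R)$, and then gives $M$ supported in $\up c\times\R$. The module $M'(x,z)=M(x,\min\{z-g(c),0\})$ has the same endomorphism ring as $M$, and its restriction to the graph of $g$ is $V$.
\end{remark}

\section{Discussion}\label{sec:discussion}

We have shown that indecomposability imposes no condition on a layer of a pointwise finite-dimensional module over $\Z^{n+1}$ or $\R^{n+1}$, and we have found the optimal number of layers over the integers. Two related questions are not settled here.

First, the constructions of \cite{BE1,BE2,Moore} have endomorphism ring $K$, whereas we only prove indecomposability. With two layers and infinite supports, the stronger property cannot always be achieved. Consider
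\[
 V=\intv_{\Z^n}\oplus\bigoplus_{p\leq0}\intv_{\down p}\oplus\bigoplus_{p\geq0}\intv_{\up p}\in\rep\Z^n,
\]
and suppose that $M=(f:B\to V)$ has $\End(M)\cong K$. If $\operatorname{coker}f$ were nonzero at some $p\leq0$, a nonzero composite $V\to\operatorname{coker}f\to\intv_{\down p}\to V$ would give a non-scalar endomorphism of $M$. So $f$ is surjective at every $p\leq0$. An inverse sequence of nonempty finite-dimensional affine spaces has a nonempty limit, so the inclusion $\intv_{\Z^n}\to V$ lifts to $B$. The two-layer module $\intv_{\Z^n}\xrightarrow{1}\intv_{\Z^n}$ is then a proper summand of $M$, a contradiction. The case $V\to B$ is dual. We do not know the optimal number of layers when $\End(M)\cong K$ is required and supports are arbitrary.

Second, Theorem~\ref{thm:lines} classifies the restrictions to a tilted hyperplane only for $n=1$. For $n\geq2$, Remark~\ref{rem:tilted} covers the modules whose support is bounded below, and we leave the classification of the others open.

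\end{document}
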